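\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\lb}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the large gap asymptotics\\[1mm]
for the confluent hypergeometric kernel}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We give an elementary proof of the theorem of Deift, Krasovsky and Vasilevska on the Fredholm determinant of the confluent hypergeometric kernel, for all complex parameters, with the constant factor and the uniform error term. The Riemann-Hilbert analysis is replaced by one trace-norm estimate, which compares a Toeplitz determinant on an arc with a Legendre determinant of smaller order.

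\section{Introduction}

Fix $\al,\bt\in\mathbb C$ such that $\Re\al>-1/2$ and $\al\pm\bt\neq-1,-2,\dots$, and write
\[
p=\al+\bt,\qquad q=\al-\bt,\qquad \mu=\frac{\Gamma(1+p)\Gamma(1+q)}{\Gamma(1+2\al)^2}.
\]
The confluent hypergeometric kernel is
\begin{equation}\label{kernel}
K^{(\al,\bt)}(u,v)=\frac{\mu}{2\pi i}\,\frac{A(u)B(v)-A(v)B(u)}{u-v},
\end{equation}
where
\begin{gather*}
A(x)=g_\bt^{1/2}(x)|2x|^\al e^{-ix}\Phi_+(x),\qquad
B(x)=g_\bt^{1/2}(x)|2x|^\al e^{ix}\Phi_-(x),\\
\Phi_\pm(x)=\phi(1+\al\pm\bt,1+2\al,\pm2ix),\qquad
g_\bt(x)=e^{-\pi i\bt\,\mathrm{sgn}\,x}.
\end{gather*}
We use the notation $(a)_j=a(a+1)\cdots(a+j-1)$ and $\phi(a,c,z)=\sum_{j\ge0}\frac{(a)_j}{(c)_j}\frac{z^j}{j!}$.

For real $\al$ and imaginary $\bt$, this kernel describes the ergodic decomposition of the Hua-Pickrell measures \cite{BOl}. It also describes the eigenvalues of a large random unitary matrix near a Fisher-Hartwig singularity, and the determinant of $I-K^{(\al,\bt)}$ on $L^2(-s,s)$ is then the probability of a gap $(-s,s)$. Our purpose is to give a simple proof of the main result of \cite{DKV}.

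\medskip
\noindent{\bf Theorem 1} (Deift, Krasovsky, Vasilevska).
{\it With $G$ denoting the Barnes function, we have, as $s\to+\infty$,
\begin{equation}\label{main}
\det(I-K^{(\al,\bt)})_{L^2(-s,s)}=
\frac{\sqrt\pi\,G^2(1/2)\,G(1+2\al)}{2^{2\al^2}G(1+\al+\bt)G(1+\al-\bt)}\,
s^{-\frac14-\al^2+\bt^2}e^{-\frac{s^2}2+2\al s}
\left[1+O\left(\frac1s\right)\right].
\end{equation}
The constant in the error term depends only on an upper bound for $|\al|$ and $|\bt|$. In particular, the expansion is uniform on compact sets of admissible parameters.}

\medskip
\noindent{\bf Remark 2.}
For $\al=\bt=0$, (\ref{kernel}) is the sine kernel. The constant in this case was predicted by Dyson \cite{Dy} from Widom's theorem on circular arcs \cite{W}, and established in \cite{Kr,E1,DIKZ}. It has recently been derived again, for every inverse temperature, from Ward identities and probabilistic moment bounds \cite{LZ,X}.

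The proof of the general case in \cite{DKV} rests on a differential identity and a steepest descent analysis of a Riemann-Hilbert problem, carried to the second correction term. It also uses the results of another such analysis for polynomials with a Fisher-Hartwig weight. Xu and Zhao \cite{XZ} gave a second Riemann-Hilbert proof, for real $\al$ and imaginary $\bt$, through a coupled Painlev\'e V system.

\medskip
\noindent{\bf Remark 3.}
The work closest in method to ours is that of Ehrhardt on the sine and Bessel kernels \cite{E1,E2}. We borrow from \cite{E1} the passage from an arc to a Hankel determinant on $[-1,1]$, and the approximation of the latter by Toeplitz+Hankel determinants with smooth symbols. Ehrhardt then takes limits of the operators involved. This requires invertibility and stability theorems, followed by Fisher-Hartwig asymptotics for Wiener-Hopf+Hankel determinants.

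The new step here is to divide by a Legendre determinant whose order is about $s$, before removing the smoothing. The operator in the denominator is then $\ge I$, and the one in the numerator differs from it by $O(1/s)$ in trace norm. No limit of these operators is needed, and complex parameters cause no extra work. That Legendre determinants produce the constant $\sqrt\pi\,G^2(1/2)$ goes back to \cite{W}.

\medskip
In Section 2 we write the Fredholm determinant as a limit of Toeplitz determinants $D_n(\varphi)$ on an arc. This is also the starting point of \cite{DKV}; we prove it with explicit polynomials. Section 3 contains the comparison inequality (Lemma 6). In Section 4 we apply it to $D_n(\varphi)$, and Theorem 1 follows in Section 5. Apart from basic facts about determinants and trace class operators, we quote only classical formulae for special functions, each stated where it is used.

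\section{Reduction to Toeplitz determinants}

All powers and logarithms below are principal. For $z=e^{i\theta}$, $0<\theta<2\pi$, let
\[
f(z)=(1-z)^p(1-z^{-1})^q=\left(2\sin\frac\theta2\right)^{2\al}e^{i\bt(\theta-\pi)},
\]
and for $0\le\varphi<\pi$ set
\begin{equation}\label{Dn}
D_n(\varphi)=\det\left(\int_\varphi^{2\pi-\varphi}z^{j-k}f(z)\frac{d\theta}{2\pi}\right)_{j,k=0}^{n-1}
=\frac1{n!}\int\limits_{[\varphi,2\pi-\varphi]^n}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^nf(z_j)\frac{d\theta_j}{2\pi}.
\end{equation}

Every $G$-function in (\ref{main}) will come from the product
\begin{equation}\label{Pi}
\Pi_n(p,q)=\prod_{k=0}^{n-1}\frac{k!\,\Gamma(k+1+p+q)}{\Gamma(k+1+p)\Gamma(k+1+q)}
=\frac{G(1+p)G(1+q)}{G(1+p+q)}\,n^{pq}\left[1+O\left(\frac1n\right)\right].
\end{equation}
The second equality, for fixed $p,q$, follows from $G(z+1)=\Gamma(z)G(z)$, $G(1)=1$, and Barnes' expansion \cite{Ba}
\[
\ln G(n+1+a)=\left(\frac{(n+a)^2}2-\frac1{12}\right)\ln n-\frac{3n^2}4-an+\frac{n+a}2\ln2\pi+c_0+O\left(\frac1n\right),
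\]
in which $c_0$ does not depend on $a$.

\medskip
\noindent{\bf Lemma 4.}
{\it We have $D_n(0)=\Pi_n(p,q)$, and for fixed $\al$, $\bt$ and $s>0$,
\begin{equation}\label{limit}
\det(I-K^{(\al,\bt)})_{L^2(-s,s)}=\lim_{n\to\infty}\frac{D_n(2s/n)}{D_n(0)}.
\end{equation}}

\noindent{\it Proof.}
We use Askey's polynomials \cite{As}; for positive weights, the limit of their kernel was computed in \cite{BNR,Go}. Let
\begin{equation}\label{P}
P_k(z)=\sum_{j=0}^k\binom kj\frac{(1+p)_j}{(1+2\al)_j}(z-1)^j,
\end{equation}
and let $\widehat P_k$ be the same polynomial with $q$ in place of $p$. Cauchy's beta integral
\[
\int_0^{2\pi}(1-z)^a(1-z^{-1})^b\frac{d\theta}{2\pi}=\frac{\Gamma(1+a+b)}{\Gamma(1+a)\Gamma(1+b)},\qquad\Re(a+b)>-1,
\]
gives
\[
\int_0^{2\pi}P_k(z)(z^{-1}-1)^lf(z)\frac{d\theta}{2\pi}
=\frac{\Gamma(1+2\al)}{\Gamma(1+p)\Gamma(1+q+l)}\sum_{j=0}^k(-1)^{j+l}\binom kj(1+2\al+j)_l .
\]
As $(1+2\al+j)_l$ is a monic polynomial in $j$ of degree $l$, the sum is $0$ for $l<k$ and $k!$ for $l=k$. Together with the symmetric statement for $\widehat P_k$, this shows that
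\begin{equation}\label{orth}
\int_0^{2\pi}P_j(z)\widehat P_k(z^{-1})f(z)\frac{d\theta}{2\pi}=\frac{\de_{jk}}{\nu_k},
\qquad \nu_k=\mu\,\frac{\Gamma(k+1+2\al)}{k!}.
\end{equation}
By row and column operations, we can replace $z^j$ and $z^{-k}$ in (\ref{Dn}) by $P_j(z)$ and $\widehat P_k(z^{-1})$ divided by their leading coefficients. Hence
\[
D_n(0)=\prod_{k=0}^{n-1}\frac{(1+2\al)_k^2}{\nu_k(1+p)_k(1+q)_k}=\Pi_n(p,q)\neq0,
\]
and
\[
\frac{D_n(\varphi)}{D_n(0)}=\det\left(\de_{jk}-\nu_j\int_{-\varphi}^{\varphi}P_j(z)\widehat P_k(z^{-1})f(z)\frac{d\theta}{2\pi}\right)_{j,k=0}^{n-1}.
\]
For $\varphi=2s/n$, $n>s$, the last determinant equals the Fredholm series
\begin{equation}\label{series}
\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{(-s,s)^l}\det\big(K_n(u_i,u_j)\big)_{i,j=1}^l\,du_1\cdots du_l
\end{equation}
of the finite-rank kernel
\[
K_n(u,v)=\frac{f(e^{2iv/n})}{\pi n}\sum_{k=0}^{n-1}\nu_kP_k(e^{2iu/n})\widehat P_k(e^{-2iv/n}).
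\]

Write $\frac1n\sum_k$ as an integral over $0<t<1$ with $k=\lfloor nt\rfloor$, and let $n\to\infty$. The quantity $\binom kj(e^{2iu/n}-1)^j$ tends to $(2iut)^j/j!$ and is bounded by $(2s)^j/j!$. Therefore $P_k(e^{2iu/n})\to\Phi_+(ut)$ and $\widehat P_k(e^{-2iv/n})\to\Phi_-(vt)$ boundedly. Also
\[
n^{-2\al}\nu_k\to\mu t^{2\al},\qquad n^{2\al}f(e^{2iv/n})\to g_\bt(v)|2v|^{2\al}\quad(v\ne0),
\]
and the left-hand sides are bounded by $C(1+t^{2\Re\al})$ and $C|v|^{2\Re\al}$, respectively. Thus $|K_n(u,v)|\le C|v|^{2\Re\al}$, and by dominated convergence
\[
K_n(u,v)\to\frac\mu\pi\,g_\bt(v)|2v|^{2\al}\int_0^1t^{2\al}\Phi_+(ut)\Phi_-(vt)\,dt
=K^{(\al,\bt)}(u,v)\frac{\eta(v)}{\eta(u)},
\]
where $\eta(x)=e^{-ix}g_\bt^{1/2}(x)|2x|^\al$. The last equality is formula (\ref{intrep}) of the Appendix. The factors $\eta$ cancel from the determinants in (\ref{series}). By Hadamard's inequality, the $l$-th term of (\ref{series}) is at most $C^ll^{l/2}/l!$ in modulus, so we may pass to the limit term by term. $\Box$

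\section{Hankel determinants and a comparison inequality}

For a function $a(\ze)$ on the unit circle, $a_k$ denotes its $k$-th Fourier coefficient, and $\wt a(\ze)=a(1/\ze)$. Let $\mathcal A$ be the class of functions which are analytic in a neighborhood of the closed unit disk and vanish at $0$.

We first need the Toeplitz+Hankel version of the Geronimo-Case-Borodin-Okounkov formula \cite{GC,BOk}. It is due to Basor and Ehrhardt \cite[Propositions 3.3 and 4.1]{BE}. For completeness we include a proof, which is a variant of theirs.

\medskip
\noindent{\bf Lemma 5.}
{\it Let $V\in\mathcal A$, $a=e^{V+\wt V}$, and $S(V)=\frac12\sum_{k\ge1}kV_k^2-\sum_{k\ge1}V_{2k}$. Then
\begin{equation}\label{BO}
\det(a_{j-k}-a_{j+k+2})_{j,k=0}^{n-1}
=e^{S(V)}\det\left(\de_{jk}-(e^{\wt V-V})_{j+k+2}\right)_{j,k=n}^\infty .
\end{equation}}

\noindent{\it Proof.}
For a bounded function $c=\wt c$, multiplication by $c$ on the odd functions of $\theta$, where $\ze=e^{i\theta}$, has the matrix
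\[
M(c)=(c_{j-k}-c_{j+k+2})_{j,k\ge0}=\left(-\frac1{4\pi}\int_0^{2\pi}c\,e_je_k\,d\theta\right)_{j,k\ge0}
\]
in the basis $e_k=\ze^{k+1}-\ze^{-k-1}$. In particular, $M(e^c)=e^{M(c)}$. Consider the following operators on $\ell^2$:
\[
X=(V_{j-k})_{j,k\ge0},\qquad L=(V_{j+k+2})_{j,k\ge0},\qquad Y=M(V+\wt V)=X+X^T-L,
\]
and put $R(t)=e^{tX^T}e^{-tY}e^{tX}$. The $k$-th column of $e^{tX}$ lists the coordinates of the function $\ze^{k+1}e^{tV}-\ze^{-k-1}e^{t\wt V}$ in our basis. Integrating a product of two such functions against $e^{-t(V+\wt V)}$, we find
\[
R(t)_{jk}=\de_{jk}-(e^{t(\wt V-V)})_{j+k+2}.
\]
So $R(t)-I$ is trace class, and is differentiable in $t$ in the trace norm.

Let $R=R(1)$, let $E$ be the projection onto the first $n$ coordinates, and let $E'=I-E$. Since $e^{-X}$ is lower triangular with unit diagonal, the upper left $n\times n$ minor of $R^{-1}=e^{-X}M(a)e^{-X^T}$ is the left-hand side of (\ref{BO}). Taking determinants in $R(R^{-1}E+E')=E+RE'$, we obtain (\ref{BO}) with $1/\det R$ in place of $e^{S(V)}$.

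To find $\det R$, note that $[X^T,X]=(\sum_{l\ge1}V_{j+l}V_{k+l})_{j,k\ge0}$. Hence $[Y,X^T]=[X,X^T]-[L,X^T]$ is trace class, with trace $-\sum kV_k^2$. Now
\[
e^{tX}R(t)^{-1}R'(t)e^{-tX}=e^{tY}X^Te^{-tY}-Y+X=L+\int_0^te^{\tau Y}[Y,X^T]e^{-\tau Y}d\tau .
\]
Taking traces gives $\frac d{dt}\ln\det R(t)=\sum V_{2k}-t\sum kV_k^2$, and so $\det R=e^{-S(V)}$. $\Box$

\medskip
For $h\in\mathcal A$, define the Hankel determinant
\begin{equation}\label{Z}
Z_n[h]=\det\left(\frac1\pi\int_{-1}^1(2x)^{j+k}w(x)\,dx\right)_{j,k=0}^{n-1},
\qquad w(\cos\theta)=e^{h(e^{i\theta})+h(e^{-i\theta})}.
\end{equation}
The Legendre polynomial of degree $k$, scaled to have leading coefficient $2^k$, has squared norm
\[
16^k\binom{2k}k^{-2}\frac2{\pi(2k+1)}=\frac{k!^2}{\Gamma(k+\frac12)\Gamma(k+\frac32)}
\]
with respect to $dx/\pi$. Therefore, by (\ref{Pi}),
\begin{equation}\label{Leg}
Z_m[0]=\Pi_m\left(\tfrac12,-\tfrac12\right)=\sqrt\pi\,G^2(1/2)\,m^{-1/4}\left[1+O\left(\frac1m\right)\right].
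\end{equation}

We will compare $Z_n[h]$ with $Z_m[0]$, leaving $m$ free. For $0<\rho<1$, let
\[
\chi_\rho(\ze)=\ze\,(1-\rho^2\ze^{-2})^{1/2}(1-\rho^2\ze^2)^{-1/2}.
\]
This function is analytic in the closed unit disk outside $[-\rho,\rho]$. Its square is a Blaschke product, so $|\chi_\rho|\le1$ there. Its boundary values on the upper and lower sides of the cut are $i|\chi_\rho|$ and $-i|\chi_\rho|$. To a function $\si$ analytic near the unit circle we associate the trace class Hankel matrix
\begin{equation}\label{H}
H_\rho[\si]=\left(-\frac1{2\pi i}\oint_{|\ze|=1}\ze^{j+k}\si(\ze)\chi_\rho(\ze)\,d\ze\right)_{j,k\ge0}.
\end{equation}

\noindent{\bf Lemma 6.}
{\it Let $h\in\mathcal A$, let $n,m\ge1$ be any integers, and set
\[
\si(\ze)=\ze^{2n}e^{h(\ze)-h(1/\ze)},\qquad
\Delta=\sup_{0<\rho<1}\big\|H_\rho[\si-\ze^{2m}]\big\|_1,
\]
where $\|\cdot\|_1$ is the trace norm. Then
\begin{equation}\label{compare}
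Z_n[h]=Z_m[0]\exp\Big(\frac12\sum_{k\ge1}kh_k^2\Big)(1+\ep),\qquad|\ep|\le e^\Delta-1 .
\end{equation}}

\noindent{\it Proof.}
Apply Lemma 5 to $V=h+V^0$, where $V^0=-\frac12\ln(1-\rho^2\ze^2)$. With $x=\cos\theta$ and the Chebyshev polynomials $U_k(x)=\sin((k+1)\theta)/\sin\theta=(2x)^k+\cdots$, we have
\[
a_{j-k}-a_{j+k+2}=\frac1\pi\int_{-1}^1U_j(x)U_k(x)w(x)\frac{2\sin\theta}{|1-\rho^2e^{2i\theta}|}\,dx .
\]
The last fraction is at most $1/\rho$ and tends to $1$ as $\rho\to1$. So the left-hand side of (\ref{BO}) tends to $Z_n[h]$. Since $e^{V-\wt V}=\ze^{-2n-1}\si\chi_\rho$, the determinant on the right-hand side is $\det(I+H_\rho[\si])$. Moreover, $V^0=\sum_{k\ge1}\rho^{2k}\ze^{2k}/(2k)$ gives
\[
S(V)-S(V^0)=\frac12\sum_{k\ge1}kh_k^2+\sum_{k\ge1}(\rho^{2k}-1)h_{2k},
\]
and the last sum tends to $0$. Dividing (\ref{BO}) by the same identity for $V^0$ and $m$, we obtain the equality in (\ref{compare}) with
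\begin{equation}\label{ratio}
1+\ep=\lim_{\rho\to1}\frac{\det(I+H_\rho[\si])}{\det(I+H_\rho[\ze^{2m}])}.
\end{equation}
Collapsing the contour onto the cut, we see that
\[
H_\rho[\ze^{2m}]=\left(\frac1\pi\int_{-\rho}^\rho x^{j+k}x^{2m}|\chi_\rho(x)|\,dx\right)_{j,k\ge0}
\]
is positive semidefinite. Hence $\|(I+H_\rho[\ze^{2m}])^{-1}\|\le1$. The quotient in (\ref{ratio}) therefore equals $\det(I+J)$, where
\[
J=(I+H_\rho[\ze^{2m}])^{-1}H_\rho[\si-\ze^{2m}],\qquad\|J\|_1\le\Delta .
\]
It remains to use the standard inequality $|\det(I+J)-1|\le e^{\|J\|_1}-1$. $\Box$

\section{Asymptotic analysis of $D_n(\varphi)$}

For $0<\varphi<\pi$ put
\[
r=\tan\frac{\pi-\varphi}4,\qquad
t=\cot\frac\varphi2=\frac{2r}{1-r^2},\qquad
\kappa=\sin\frac\varphi2=\frac{1-r^2}{1+r^2},\qquad\lb=n\kappa .
\]

\subsection{Transformation to the interval}

As in \cite{DIKZ,DKV}, we map the arc onto $[-1,1]$ by a linear-fractional transformation. If $z=-(1+itx)/(1-itx)$, then
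\[
1-z^{\pm1}=\frac2{1\mp itx},\qquad
|z_j-z_k|^2=\frac{4t^2(x_j-x_k)^2}{(1+t^2x_j^2)(1+t^2x_k^2)},\qquad
d\theta=\frac{2t\,dx}{1+t^2x^2}.
\]
The multiple integral (\ref{Dn}) becomes $t^{n^2}2^{2\al n}$ times the determinant in (\ref{Z}) with the weight $(1-itx)^{-n-p}(1+itx)^{-n-q}$. For $x=(\ze+\ze^{-1})/2$ we have
\[
(1-r^2)(1\mp itx)=(1\mp ir\ze)(1\mp ir/\ze).
\]
Consequently,
\begin{gather}
D_n(\varphi)=t^{n^2}2^{2\al n}(1-r^2)^{2n(n+\al)}Z_n[h],\label{DZ}\\
h(\ze)=-(n+p)\ln(1-ir\ze)-(n+q)\ln(1+ir\ze).\nonumber
\end{gather}
Here $h_k=2(n+\al)(ir)^k/k$ for even $k$, and $h_k=2\bt(ir)^k/k$ for odd $k$, so that
\[
\exp\Big(\frac12\sum_{k\ge1}kh_k^2\Big)=(1-r^4)^{-(n+\al)^2}\kappa^{\bt^2}.
\]
Substitute (\ref{compare}) into (\ref{DZ}), and use the relations
\[
\frac{t(1-r^2)^2}{1-r^4}=\cos\frac\varphi2,\qquad
\frac{2(1-r^2)}{1-r^4}=1+\kappa,\qquad
1-r^4=\frac{4\kappa}{(1+\kappa)^2}.
\]
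The result, valid for every $m\ge1$, is
\begin{equation}\label{exact}
D_n(\varphi)=\left(\cos\frac\varphi2\right)^{n^2}(1+\kappa)^{2\al n+2\al^2}\,2^{-2\al^2}\kappa^{\bt^2-\al^2}\,Z_m[0]\,(1+\ep),
\qquad|\ep|\le e^\Delta-1.
\end{equation}
The function $\si$ which enters $\Delta$ is
\begin{equation}\label{sigma}
\si=b^n\,\Omega,\qquad
b(\ze)=\frac{\ze^2+r^2}{1+r^2\ze^2},\qquad
\Omega(\ze)=\frac{(1-ir/\ze)^p(1+ir/\ze)^q}{(1-ir\ze)^p(1+ir\ze)^q}.
\end{equation}
Near $\ze=\pm1$ it behaves like $(\pm\ze)^{2\lb}$, and for this reason we choose
\[
m=\lfloor\lb\rfloor .
\]

\subsection{Estimate of the trace norm}

Let $|\al|,|\bt|\le N$. We assume that $\lb\ge1$ and $\varphi\le\varphi_0$, where $\varphi_0=\varphi_0(N)$ is small. As $n\ge1/\kappa$, we may then suppose that $r\ge1/2$ and $|p|,|q|\le n/2$. In this subsection all constants depend only on $N$. We claim that
\begin{equation}\label{claim}
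\Delta\le C/\lb .
\end{equation}

The function $\si$ is analytic in the closed unit disk outside the segment $[-ir,ir]$, and tends to $0$ at $\pm ir$. So for both $\si$ and $\ze^{2m}$ we can replace the circle in (\ref{H}) by the rhombus with vertices $\pm1$, $\pm ir$. Let $\Si_1$ consist of the four half-sides adjacent to $\pm1$, and $\Si_2$ of the other four. For $\ze^{2m}$ we further replace $\Si_2$ by $\Si_3$, the two horizontal segments joining the midpoints of the sides. The matrix $(\ze^{j+k})_{j,k\ge0}$ has rank one and trace norm $(1-|\ze|^2)^{-1}$. Since $|\chi_\rho|\le1$, it follows that
\begin{equation}\label{three}
2\pi\Delta\le\int_{\Si_1}\frac{|\si-\ze^{2m}|}{1-|\ze|^2}|d\ze|
+\int_{\Si_2}\frac{|\si|}{1-|\ze|^2}|d\ze|
+\int_{\Si_3}\frac{|\ze|^{2m}}{1-|\ze|^2}|d\ze| .
\end{equation}
On $\Si_3$ we have $|\ze|^2\le1/2$, so the third integral is $O(2^{-m})$.

The reflections $\ze\mapsto-\ze$ and $\ze\mapsto\bar\ze$ act on the first two integrands by replacing $(p,q)$ with $(q,p)$ and $(\bar q,\bar p)$. It is therefore enough to consider the side
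\[
\ze=1-\tau+ir\tau,\qquad0<\tau<1 .
\]
Put $\de=(1-\tau)+(1-r^2\tau)\in(0,2)$. On this side
\[
1-|\ze|^2=\tau\de,\qquad \de/2\le|1+ir\ze|\le\de,
\]
while $|\ze|$, $|\ze+ir|$ and $|1-ir\ze|$ all lie in $[1/3,2]$. In particular, $|\ze-ir|$ lies between two positive constant multiples of $|b|\de$, and hence $|\Omega|\le C|b|^{\Re p}\de^{2\Re\bt}$. Furthermore, since $1-r^4\ge\kappa$,
\[
1-|b|^2=\frac{(1-r^4)(1-|\ze|^4)}{|1+r^2\ze^2|^2}\ge\frac{\kappa\tau\de}{(2\de)^2}=\frac{\kappa\tau}{4\de}.
\]
Thus, along the whole side,
\begin{equation}\label{decay}
|\si|\le C\de^{2\Re\bt}|b|^{n/2}\le C\de^{2\Re\bt}\exp\left(-\frac{\lb\tau}{16\de}\right).
\end{equation}

On $\Si_2$ we have $\tau\ge1/2$, and the exponential in (\ref{decay}) is at most $C(\de/\lb)^{2N+1}$. So the second integrand in (\ref{three}) is at most $C/\lb$.

On $\Si_1$ we have $\tau\le1/2$, $1\le\de\le2$, and $|\ze-1|\le\sqrt2\,\tau<3/4$. In the disk $|\ze-1|\le3/4$, the four quantities $1\pm ir\ze$, $1\pm ir/\ze$ are bounded and stay away from the real axis. Hence $\Omega$ has a bounded analytic logarithm there, vanishing at $\ze=1$, and so $\Omega=e^{O(\tau)}$. Next,
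\[
b=\frac{1+\kappa T}{1-\kappa T},\qquad T=\frac{\ze^2-1}{\ze^2+1}=\tanh(\ln\ze)=\ln\ze+O(\tau^3).
\]
As $\kappa$ is small, this gives $b^n=\exp(2\lb\ln\ze+O(\lb\tau^3))$. Since $0\le\lb-m<1$, we conclude that
\[
\si=\ze^{2m}e^{\xi},\qquad|\xi|\le C(\tau+\lb\tau^3).
\]
Now $|e^\xi-1|\le|\xi|\max(1,|e^\xi|)$ and $|\ze|^{2m}\le e^{-m\tau}\le e^{-\lb\tau/2}$. Together with (\ref{decay}), these inequalities yield
\[
|\si-\ze^{2m}|\le|\xi|\max(|\ze|^{2m},|\si|)\le C(\tau+\lb\tau^3)e^{-\lb\tau/32}.
\]
The first integral in (\ref{three}) is therefore at most
\[
C\int_0^\infty(1+\lb\tau^2)e^{-\lb\tau/32}d\tau=O(1/\lb),
\]
and (\ref{claim}) is proved. Combining it with (\ref{exact}) and (\ref{Leg}), we arrive at

\medskip
\noindent{\bf Proposition 7.}
{\it For each $N>0$ there are $\varphi_0>0$ and $C>0$ with the following property. If $|\al|,|\bt|\le N$, $0<\varphi\le\varphi_0$, $\kappa=\sin(\varphi/2)$ and $n\kappa\ge1$, then
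\begin{equation}\label{Das}
D_n(\varphi)=\frac{\sqrt\pi\,G^2(1/2)}{2^{2\al^2}}\left(\cos\frac\varphi2\right)^{n^2}
(1+\kappa)^{2\al n+2\al^2}\kappa^{\bt^2-\al^2}(n\kappa)^{-1/4}(1+\ep_n),
\qquad|\ep_n|\le\frac C{n\kappa}.
\end{equation}}

\section{Proof of Theorem 1}

Fix $s\ge2$ and admissible $\al,\bt$ with $|\al|,|\bt|\le N$. Take $\varphi=2s/n$ and let $n\to\infty$. Then
\[
n\kappa\to s,\qquad\left(\cos\frac\varphi2\right)^{n^2}\to e^{-s^2/2},\qquad(1+\kappa)^{2\al n+2\al^2}\to e^{2\al s},
\]
and Proposition 7 applies for all large $n$. By Lemma 4 and (\ref{Pi}),
\[
n^{\bt^2-\al^2}D_n(0)\to\frac{G(1+\al+\bt)G(1+\al-\bt)}{G(1+2\al)}.
\]
Dividing (\ref{Das}) by $D_n(0)$, we thus have
\[
\frac{D_n(2s/n)}{D_n(0)}=F(s)(1+o(1))(1+\ep_n),
\]
where $F(s)\neq0$ is the expression in front of the square bracket in (\ref{main}). By (\ref{limit}),
\[
\left|\frac{\det(I-K^{(\al,\bt)})_{L^2(-s,s)}}{F(s)}-1\right|\le\limsup_{n\to\infty}|\ep_n|\le\frac Cs,
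\]
with $C$ depending only on $N$. $\Box$

\section{Appendix}

We verify the representation
\begin{equation}\label{intrep}
K^{(\al,\bt)}(u,v)=\frac\mu\pi\,g_\bt^{1/2}(u)g_\bt^{1/2}(v)|4uv|^\al e^{i(v-u)}\int_0^1t^{2\al}\Phi_+(ut)\Phi_-(vt)\,dt,
\end{equation}
which for real $\al$ and imaginary $\bt$ can be found in \cite{Go}. Let $y_\pm(x)=e^{\mp ix}\Phi_\pm(x)$. By Kummer's transformation $\phi(a,c,z)=e^z\phi(c-a,c,-z)$,
\[
y_+(x)=e^{ix}\phi(q,1+2\al,-2ix),\qquad y_-(x)=e^{-ix}\phi(p,1+2\al,2ix).
\]
The relation $z\phi'(a,c,z)=a[\phi(a+1,c,z)-\phi(a,c,z)]$, which is clear from the series, then gives
\[
xy_+'=ixy_++q(y_--y_+),\qquad xy_-'=-ixy_-+p(y_+-y_-).
\]
Hence the function $W(t)=y_+(ut)y_-(vt)-y_+(vt)y_-(ut)$ satisfies
\[
tW'(t)=-2\al W(t)+i(u-v)t\,[y_+(ut)y_-(vt)+y_+(vt)y_-(ut)],
\]
that is,
\[
\frac d{dt}\left[t^{2\al}e^{i(u-v)t}W(t)\right]=2i(u-v)\,t^{2\al}\Phi_+(ut)\Phi_-(vt).
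\]
Since $W(t)=O(t)$ and $\Re\al>-1/2$, integration over $(0,1)$ gives (\ref{intrep}).

Formula (\ref{intrep}) also exhibits $K^{(\al,\bt)}$ as a product of two Hilbert-Schmidt operators acting between $L^2(-s,s)$ and $L^2(0,1)$. It is therefore trace class, its trace is the integral of the kernel over the diagonal, and its determinant is given by the Fredholm series used in Lemma 4.

\end{document}
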